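\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=3.2cm,bottom=3.3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wt}{\widetilde}
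\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\normalsize\textbf{SHORT PROOFS FOR BERRY'S NODAL LENGTHS:\\ TOTAL DISORDER AND TIGHTNESS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Notarnicola, Peccati and Vidotto proved that the second chaos of the nodal length of Berry's planar wave converges to a Gaussian \emph{total disorder field} indexed by polygonal curves. They also proved that discretized and truncated nodal length fields converge to the Wiener sheet. We give short proofs of these theorems. The first follows from one explicit kernel on the circle, by Plancherel's identity and Schur's test. The others follow from the divergence theorem and a maximal inequality. The same argument shows that the nodal length field itself converges to the Wiener sheet, which answers the main question of their paper.\\
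{\bf Keywords:} Functional Convergence; Nodal Sets; Random Waves; Total Disorder; Wiener Chaos.\\
{\bf AMS Classification:} 60G60, 60F05, 60F17.
\end{abstract}

\tableofcontents

\section{Introduction}

{\it All random variables below live on one probability space $(\Omega,\mathscr F,\mathbb P)$, and $\norm{\cdot}_p$ stands for an $L^p$ norm.}

\subsection{The model}

This paper simplifies the proofs of the main theorems of Notarnicola, Peccati and Vidotto \cite{NPV23} on {\bf Berry's random plane wave} \cite{Be77,Be02}. Let $b$ be the smooth centered Gaussian field on $\R^2$ with covariance $J_0(|x-y|)$, so that $\Delta b=-b$. The wave of {\bf energy} $E\geq2$ is
$$
B_E(x):=b(kx),\qquad k:=2\pi\sqrt E .
$$

\noindent{\bf Some notation.} We write $|\cdot|$ for Euclidean norms of vectors and tensors, and also for Lebesgue measure. Constants $C$ may change from line to line and never depend on $E$. For a function $Y$ on $[0,1]^2$ and an integer $K\geq1$, we set
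$$
Y^*:=\sup_{\bt\in[0,1]^2}|Y(\bt)|,\qquad
Y^K(\bt):=Y\big(2^{-K}\lfloor 2^Kt_1\rfloor,\,2^{-K}\lfloor 2^Kt_2\rfloor\big).
$$
The projection of a random variable $X$ on the $q$th {\bf Wiener chaos} is written $X[q]$; see \cite[Chapter 2]{NP12}. Statements of \cite{NPV23} are numbered as in the arXiv version of August 2022.

\subsection{Fluctuations of nodal sets}

The {\bf nodal length} in a Borel set $\D$ is $\LL_E(\D):=\HH(B_E^{-1}(0)\cap\D)$. For $\bt\in[0,1]^2$, put $\D_\bt:=[0,t_1]\times[0,t_2]$ and
$$
X_E(\bt):=c_E\big(\LL_E(\D_\bt)-\E\LL_E(\D_\bt)\big),\qquad c_E:=\sqrt{\frac{512\pi}{\log E}} .
$$
We use two earlier facts about these objects. Both are also taken as given in \cite{NPV23}.

\begin{Thm}\label{t:known}
\begin{enumerate}
\item[\bf 1.] {\rm (See \cite[Lemma 4.1]{NPR19})} If $\D$ is a polygonal domain with outward normal $\n$, then
\begin{equation}\label{e:second}
\LL_E[2](\D)=\frac1{8\pi\sqrt{2E}}\int_{\partial\D}B_E\,\scal{\nabla B_E}{\n}\,d\HH .
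\end{equation}
\item[\bf 2.] {\rm (See \cite[Theorem 3.2]{PV20})} As $E\to\infty$, the finite-dimensional distributions of $X_E$ converge to those of the {\bf Wiener sheet} $\W$, the continuous centered Gaussian field with covariance $(s_1\wedge t_1)(s_2\wedge t_2)$.
\end{enumerate}
\end{Thm}

The odd chaoses of $X_E$ vanish. Taking continuous versions of the fields $X_E[q]$, we define the {\bf remainder}
$$
R_E:=X_E-X_E[2]-X_E[4]=\sum_{q\geq3}X_E[2q].
$$

\subsection{The main question}

Let $\mathbf D_2$ be the {\bf Skorohod space} on $[0,1]^2$ \cite{Ne71}. Its metric is dominated by the uniform one. The work \cite{NPV23} is organized around the following problem, which comes from \cite{PV20}.

\medskip
\noindent{\bf Question A.} {\it Is $\W$ the weak limit of $X_E$ in $\mathbf D_2$?}
\medskip

The results of \cite{NPV23} are of two kinds. The first is a limit theorem for the boundary integrals \eqref{e:second}. The second is a positive answer to Question A for discretized and truncated versions of $X_E$. Gass and Peccati \cite{GP25} later proved tightness of nodal measures under an integrability condition on the covariance. That condition excludes Berry's model, for which they record the question as open. We reprove the results of both kinds at full strength, and we answer Question A. No statement first proved in \cite{NPV23} is used.

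\section{Main results}

\subsection{Second chaos and total disorder}

\begin{Def}
An {\bf oriented segment} $S$ with direction $(\cos\theta_S,\sin\theta_S)$ has normal $\n_S:=(-\sin\theta_S,\cos\theta_S)$. For two such segments, set
$$
\phi_E(S):=\frac1{8\pi\sqrt{2E}}\int_S B_E\,\scal{\nabla B_E}{\n_S}\,d\HH,\qquad
\lambda(S,T):=\HH(S\cap T)\,\scal{\n_S}{\n_T}.
$$
A {\bf polygonal chain} is a finite sequence of consecutive oriented segments forming a simple curve, possibly closed. We extend $\phi_E$ and the {\bf signed length} $\lambda$ to chains by additivity, and we put $\wt\phi_E:=4\pi E^{1/4}\phi_E$.
\end{Def}

The next statement is \cite[Theorems 2.3 and 2.4]{NPV23}.

\begin{Thm}[Total disorder]\label{t:disorder}
Let $\CC_1,\dots,\CC_d$ be polygonal chains, and let $\Sigma(i,j):=\lambda(\CC_i,\CC_j)$. As $E\to\infty$,
\begin{equation}\label{e:cov}
\mathbf{Cov}\big[\phi_E(\CC_i),\phi_E(\CC_j)\big]=\frac{\lambda(\CC_i,\CC_j)}{16\pi^2\sqrt E}+o\Big(\frac1{\sqrt E}\Big),
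\end{equation}
and $\big(\wt\phi_E(\CC_1),\dots,\wt\phi_E(\CC_d)\big)$ converges in distribution to $\mathcal N_d(0,\Sigma)$.
\end{Thm}

By \eqref{e:second}, clockwise boundaries of polygons give the joint limit of the variables $\LL_E[2](\D)$, that is, \cite[Proposition 2.5 and Theorem 2.7]{NPV23}.

\begin{Rem}[Earlier work]
The proof in \cite{NPV23} integrates products of Bessel functions for each relative position of two segments, and then estimates contractions in order to apply the fourth moment theorem. We work on the spectral circle instead, where the single bound \eqref{e:tan} gives both the decorrelation of non-parallel segments and the Gaussian limit. Signed length was introduced by Buckley and Sodin \cite{BS17}. Sodin, Wennman and Yakir \cite{SWY22} obtain it as the limiting covariance of the electric flux of a stationary point process through curves. Spectral arguments for other second-chaos functionals of Berry's wave appear in \cite{MN24,GPS26}.
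\end{Rem}

\subsection{Tightness}

\begin{Thm}[Functional convergence]\label{t:fclt}
For all $E\geq2$ and $K\geq1$,
\begin{gather}
\E\,X_E[2]^*\leq CE^{-1/48},\qquad \E\,R_E^*\leq C(\log E)^{-1/2},\label{e:sup}\\
\E\,(X_E-X_E^K)^*\leq C(\log E)^{-1/2}+C2^{-K/4}.\label{e:modulus}
\end{gather}
As $E\to\infty$, the field $X_E$ converges weakly to $\W$ in $\mathbf D_2$.
\end{Thm}

The first bound in \eqref{e:sup} contains \cite[Corollary 2.8]{NPV23}. The {\bf discretized nodal length field} of that paper is $X_E^K$. The {\bf truncated fields} are
$$
X_E(\,\cdot\,;N):=\sum_{q=1}^NX_E[2q],\qquad R_E(\,\cdot\,;N):=\sum_{q=3}^NX_E[2q].
$$

\begin{Cor}\label{c:approx}
Let $K=K(E)\to\infty$, and let $N=N(E)\geq2$ satisfy $N=O(\log\log E)$. As $E\to\infty$,
\begin{enumerate}
\item[\rm (a)] $\E\,(R_E^K)^*\to0$, and $X_E^K$ converges weakly to $\W$ in $\mathbf D_2$;
\item[\rm (b)] $\E\,R_E(\,\cdot\,;N)^*\to0$, and $X_E(\,\cdot\,;N)$ converges weakly to $\W$ in $\mathbf D_2$.
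\end{enumerate}
\end{Cor}

Part (a) is \cite[Theorem 2.10 and Corollary 2.11]{NPV23} without the restriction $K=o((\log E)^{1/10})$. Part (b) contains \cite[Proposition 2.16 and Corollary 2.17]{NPV23}, where $N=\log_5\log E$. By continuous mapping, $X_E^*$ and $(X_E^K)^*$ converge in distribution to $\W^*$.

\begin{Rem}[Earlier work]
The argument combines two known ideas. The first is the closed Kac--Rice formula of Angst and Poly \cite{AP20}, which writes a nodal volume as the integral of an ordinary function of $(b,\nabla b,\nabla^2b)$. The second is the use of Meyer's inequalities by Nourdin and Nualart \cite{NN20} to prove tightness in the Breuer--Major theorem; see also \cite{CNN20,NT20,MZ26}. The first idea produces an integrand in $L^p$ for every $p<3$, and the second needs only some $p>2$. We prove the versions that we use, in Lemmas \ref{l:div} and \ref{l:moment}. They replace the variance estimates for high chaoses, the Davydov--Zitikis criterion and the bounds on Gaussian suprema used in \cite{NPV23}. Dyadic chaining is classical, and a form of it also appears there.
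\end{Rem}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t:disorder}}

\noindent{\bf The kernel.}
Let $\sigma$ be the uniform probability on the unit circle. Let $\mathfrak H$ be the real Hilbert space of those $f\in L^2(\sigma;\mathbb C)$ with $f(-u)=\overline{f(u)}$, and let $I_1,I_2$ be the Wiener--It\^o integrals over $\mathfrak H$. We may take $B_E(x)=I_1(e^{ik\scal{\cdot}{x}})$. Since $B_E(x)$ and $\nabla B_E(x)$ are uncorrelated, the product formula gives
\begin{equation}\label{e:kernel}
\wt\phi_E(S)=\frac{\sqrt{\pi k}}4\,I_2(h_S),\qquad
h_S(u,v):=i\scal{u+v}{\n_S}\int_Se^{ik\scal{u+v}{x}}\,\HH(dx).
\end{equation}
Write $u+v=r(\cos\alpha,\sin\alpha)$ with $r\geq0$. Modulo $\pi$, the angle $\alpha$ is the half-sum of the arguments of $u$ and $v$, so it is uniform when $u$ is fixed and $v$ has law $\sigma$. Under $\sigma\otimes\sigma$, the angle $\alpha$ is uniform modulo $2\pi$ and independent of $r$. The law $\nu$ of $r$ is that of $2\cos\beta$, with $\beta$ uniform on $(0,\pi/2)$. In particular $\nu$ has a density and mean $4/\pi$.

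The prefactor in $h_S$ is $ir\sin(\alpha-\theta_S)$. The integral is bounded both by $\HH(S)$ and by $2/(kr|\cos(\alpha-\theta_S)|)$. Hence
\begin{equation}\label{e:tan}
|h_S|\leq w_S(\alpha):=2\min\Big(\HH(S),\frac{|\tan(\alpha-\theta_S)|}k\Big),
\qquad \int_0^\pi w_S(\alpha)\,d\alpha=O\Big(\frac{\log k}k\Big).
\end{equation}

\noindent{\bf The covariance.}
By bilinearity and the isometry property, \eqref{e:cov} amounts to
$$
\frac{\pi k}8\scal{h_S}{h_T}\longrightarrow\lambda(S,T)
$$
for any two segments $S,T$. If they are not parallel, then $\tan(\alpha-\theta_S)$ and $\tan(\alpha-\theta_T)$ have no common pole. Thus $w_Sw_T\leq Ck^{-1}(w_S+w_T)$, and \eqref{e:tan} yields $k\scal{h_S}{h_T}=O(k^{-1}\log k)$, as required.

Suppose that they are parallel. Both sides are invariant under rigid motions, and both change sign when one segment is reversed. We may therefore take $S=I\times\{0\}$ and $T=J\times\{a\}$, each with normal $(0,1)$. Put $g(s):=\int_Ie^{isx}dx\int_Je^{-isy}dy$. By Plancherel's identity, $g\in L^1(\R)$ and $\int g=2\pi|I\cap J|$. We have
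$$
h_S\overline{h_T}=r^2\sin^2\!\alpha\;e^{-iakr\sin\alpha}\,g(kr\cos\alpha).
$$
Pair $\alpha$ with $-\alpha$, and substitute $s=kr\cos\alpha$ for $\alpha\in(0,\pi)$. This gives
\begin{align*}
\frac{\pi k}8\scal{h_S}{h_T}
&=\frac18\int\nu(dr)\int_{|s|<kr}\sqrt{r^2-s^2/k^2}\,\cos\big(a\sqrt{k^2r^2-s^2}\big)\,g(s)\,ds\\
&=\frac\pi4\,|I\cap J|\int r\cos(akr)\,\nu(dr)+o(1).
\end{align*}
The second line follows by dominated convergence, because $\sqrt{k^2r^2-s^2}-kr\to0$ for fixed $r>0$ and $s$. If $a=0$, the limit is $|I\cap J|$. If $a\neq0$, it is $0$ by the Riemann--Lebesgue lemma. In both cases it equals $\lambda(S,T)$.

\medskip
\noindent{\bf The Gaussian limit.}
Fix $z\in\R^d$. Then $\sum_iz_i\wt\phi_E(\CC_i)=I_2(h)$, where $h$ is $\sqrt k$ times a fixed linear combination of kernels $h_S$. This variable has the law of $\sum_j\mu_j(N_j^2-1)$, where the $N_j$ are independent standard Gaussians and the $\mu_j$ are the eigenvalues of the symmetric operator on $\mathfrak H$ with kernel $h$ \cite[Section 2.7.4]{NP12}. By \eqref{e:cov}, $2\sum_j\mu_j^2\to\scal z{\Sigma z}$. By Schur's test and \eqref{e:tan},
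$$
\max_j|\mu_j|\leq\sup_u\int|h(u,v)|\,\sigma(dv)=O\Big(\frac{\log k}{\sqrt k}\Big).
$$
Consequently, for fixed $t\in\R$,
$$
\log\E e^{itI_2(h)}=-\sum_j\Big(it\mu_j+\tfrac12\log(1-2it\mu_j)\Big)
=-\big(t^2+o(1)\big)\sum_j\mu_j^2\longrightarrow-\frac{t^2}2\scal z{\Sigma z}.
$$
The Cram\'er--Wold device concludes the proof. \qed

\subsection{Auxiliary results}\label{ss:aux}

The vector
$$
Z:=\big(b,\ \sqrt2\,\partial_1b,\ \sqrt2\,\partial_2b,\ \sqrt2\,(\partial_{11}-\partial_{22})b,\ 2\sqrt2\,\partial_{12}b\big)
$$
has the standard Gaussian law $\gamma$ on $\R^5$ at every point. Since $\Delta b=-b$, the triple $(b,\nabla b,\nabla^2b)$ is a linear function of $Z$. Let $\rho(x)$ be the operator norm of $\E[Z(x)Z(0)^{\mathsf T}]$. The entries of this matrix are combinations of $J_0(|x|),\dots,J_4(|x|)$ with bounded coefficients, so
\begin{equation}\label{e:rho}
\rho(x)\leq C(1+|x|)^{-1/2}.
\end{equation}
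For $F\in L^2(\gamma)$, let $F_q$ be its Hermite component of degree $q$, so that $F(Z(x))[q]=F_q(Z(x))$. We say that $F$ has {\bf rank at least} $m$ if $F_q=0$ for all $q<m$. Given $F:\R^5\to\R$, $P:\R^5\to\R^2$ and a rectangle $Q\subset[0,1]^2$ with sides parallel to the axes, set
$$
A_F(Q):=k\int_QF(Z(kx))\,dx,\qquad
\Phi_P(Q):=\int_{\partial Q}\scal{P(Z(kx))}{\n}\,\HH(dx).
$$
Both are additive in $Q$. We abbreviate $A_F(\D_\bt)$ to $A_F(\bt)$, and $\Phi_P(\D_\bt)$ to $\Phi_P(\bt)$.

\begin{Lem}[After \cite{AP20}]\label{l:div}
There are even functions $G\in L^{5/2}(\gamma)$ and $V:\R^5\to\R^2$, with $|V|\leq\frac12$, such that for every $E$ and every rectangle $Q$, almost surely,
$$
\LL_E(Q)=A_G(Q)+\Phi_V(Q).
$$
\end{Lem}

\begin{proof}
Put $Q':=kQ$, $\eta:=(b^2+|\nabla b|^2)^{1/2}$ and $U:=\nabla b/\eta$. By Bulinskaya's lemma \cite[Proposition 6.11]{AW09}, almost surely $\eta>0$ everywhere and the nodal lines meet $\partial Q'$ transversally, away from the corners. On a nodal line, $U$ is the unit normal pointing into $\{b>0\}$. Apply the divergence theorem to $U$ on $Q'\cap\{b>0\}$ and on $Q'\cap\{b<0\}$, and subtract:
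$$
\int_{Q'}\sgn(b)\dv U\,dx=-2\,\HH(b^{-1}(0)\cap Q')+\int_{\partial Q'}\sgn(b)\scal U\n\,d\HH .
$$
After rescaling, this is the claim with $G(Z):=-\frac12\sgn(b)\dv U$ and $V(Z):=\frac12\sgn(b)U$. Both functions are even. Moreover
$$
|\dv U|=\Big|\frac b\eta+\frac{b|\nabla b|^2+\scal{\nabla^2b\,\nabla b}{\nabla b}}{\eta^3}\Big|\leq2+\frac{|\nabla^2b|}\eta .
$$
As $\eta$ is the norm of a non-degenerate Gaussian vector in $\R^3$, we have $1/\eta\in L^p$ for all $p<3$. H\"older's inequality gives $G\in L^{5/2}(\gamma)$.
\end{proof}

We use two textbook inequalities, for $p\geq2$.

\begin{itemize}
\item {\bf Hypercontractivity} \cite[Theorem 5.10]{Ja97}. If $X$ lies in the sum of the chaoses of order at most $n$, then $\norm X_p\leq(p-1)^{n/2}\norm X_2$.
\item {\bf Meyer's inequalities} (\cite{Me84}; see \cite[Section 1.5]{Nu06}). Let $H$ be a polynomial on a standard Gaussian space $\R^n$, with mean zero and with values in a Euclidean space. Set $\Rz H:=\sum_{q\geq1}q^{-1/2}\nabla H_q$. Then
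\begin{equation}\label{e:meyer}
\kappa_p^{-1}\norm H_p\leq\norm{\Rz H}_p\leq\kappa_p\norm H_p,
\end{equation}
where $\kappa_p$ depends only on $p$. (The vector-valued form follows from the scalar one by pairing $H$ with an independent standard Gaussian vector.)
\end{itemize}

\begin{Lem}[After \cite{NN20}]\label{l:moment}
Let $p\geq2$ and $m\geq1$. If $F\in L^p(\gamma)$ has rank at least $m$, and $\mu$ is a finite positive measure on $[0,1]^2$, then
$$
\Big\lVert\int F(Z(kx))\,\mu(dx)\Big\rVert_p^2\leq\kappa_p^{4m}\,\norm F_p^2\iint\rho(k(x-y))^m\,\mu(dx)\mu(dy).
$$
\end{Lem}

\begin{proof}
Both sides are continuous in $F\in L^p(\gamma)$, so we may assume that $F$ is a polynomial. Passing to Riemann sums, we may also assume that $\mu=\sum_ia_i\delta_{x_i}$ is a finite sum. Write $Z(kx_i)=M_i\xi$, where $\xi$ is standard Gaussian in some $\R^n$. Then $M_iM_i^{\mathsf T}$ is the identity, and $M_iM_j^{\mathsf T}$ has operator norm $\rho_{ij}:=\rho(k(x_i-x_j))$.

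Let $H:=\sum_ia_iF\circ M_i$ and $\Psi:=\Rz^mF$. The operator $\Rz$ lowers the rank by one, so \eqref{e:meyer} can be applied $m$ times. It gives $\norm H_p\leq\kappa_p^m\norm{\Rz^mH}_p$ and $\norm\Psi_p\leq\kappa_p^m\norm F_p$. Composition with $M_i$ preserves Hermite degrees. By the chain rule, $\Rz^mH=\sum_ia_i(M_i^{\mathsf T})^{\otimes m}\,\Psi\circ M_i$, and therefore
$$
|\Rz^mH|^2\leq\sum_{i,j}a_ia_j\,\rho_{ij}^m\,|\Psi\circ M_i|\,|\Psi\circ M_j| .
$$
Each product $|\Psi\circ M_i|\,|\Psi\circ M_j|$ has $L^{p/2}$ norm at most $\norm\Psi_p^2$. The triangle inequality in $L^{p/2}$ finishes the proof.
\end{proof}

The following chaining lemma is standard, and is proved in Appendix \ref{a:chain}. A {\bf dyadic rectangle} is a product of two dyadic subintervals of $[0,1]$.

\begin{Lem}\label{l:chain}
Let $Y$ be a continuous random field on $[0,1]^2$ that vanishes on the axes, and let $Y(Q)$ be its rectangular increment over $Q$. Suppose that $\norm{Y(Q)}_p\leq M|Q|^\theta$ for all dyadic rectangles, where $p\geq1$ and $\delta:=\theta-1/p>0$. Then
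$$
\norm{Y^*}_p\leq C_\delta M,\qquad\norm{(Y-Y^K)^*}_p\leq C_\delta M2^{-\delta K}.
$$
\end{Lem}

\begin{Prop}\label{p:max}
Let $F\in L^p(\gamma)$ with $p>2$.
\begin{enumerate}
\item[\rm (i)] If $F$ has rank at least $6$, then $\E A_F^*\leq C_p\norm F_p$.
\item[\rm (ii)] If $F$ has rank at least $4$, then $\E(A_F-A_F^K)^*\leq C_p\norm F_p\sqrt{\log k}\;2^{-K(1/2-1/p)}$.
\item[\rm (iii)] If $P$ is a polynomial of degree at most $n$ with mean zero, then $\E\Phi_P^*\leq C^nk^{-1/24}\norm P_2$.
\end{enumerate}
\end{Prop}

\begin{proof}
If $F$ has rank at least $m$, then Lemma \ref{l:moment} gives
\begin{equation}\label{e:area}
\norm{A_F(Q)}_p^2\leq\kappa_p^{4m}\norm F_p^2\,|Q|\int_{|z|\leq2k}\rho(z)^m\,dz .
\end{equation}
By \eqref{e:rho}, the integral is $O(1)$ for $m=6$ and $O(\log k)$ for $m=4$. Lemma \ref{l:chain} with $\theta=1/2$ proves (i) and (ii).

For (iii), we bound $\Phi_P(Q)$ in two ways. Apply Lemma \ref{l:moment}, with $p=2$ and $m=1$, to each side of $Q$. Together with \eqref{e:rho}, this gives
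$$
\norm{\Phi_P(Q)}_2\leq Ck^{-1/4}\norm P_2 .
$$
On the other hand, $\Phi_P(Q)=k\int_Q\sum_{i,j}\partial_iP_j(Z(kx))\,(\partial_jZ_i)(kx)\,dx$ by the divergence theorem. Since $\norm{\partial_iP_j}_4\leq3^{n/2}\sqrt n\,\norm P_2$, we obtain
$$
\norm{\Phi_P(Q)}_2\leq C^nk\,|Q|\,\norm P_2 .
$$
Take the geometric mean of the two bounds with weights $5/6$ and $1/6$. Hypercontractivity then yields $\norm{\Phi_P(Q)}_8\leq C^nk^{-1/24}|Q|^{1/6}\norm P_2$. Lemma \ref{l:chain} applies because $1/6>1/8$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:fclt} and Corollary \ref{c:approx}}\label{ss:fclt}

\begin{proof}[Proof of Theorem \ref{t:fclt}]
By \eqref{e:second}, $X_E[2]=c_E\Phi_P$ with $P(Z)=b\nabla b/(4\sqrt2)$. The first bound in \eqref{e:sup} is thus a case of Proposition \ref{p:max}(iii).

Projecting the identity of Lemma \ref{l:div} on the $q$th chaos, $q\geq1$, gives the continuous version
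\begin{equation}\label{e:proj}
X_E[q]=c_E\,(A_{G_q}+\Phi_{V_q}).
\end{equation}
A constant vector field has zero flux through $\partial Q$. Hence, almost surely at all rational points of $(0,1]^2$,
\begin{equation}\label{e:rem}
R_E=c_E\,\big(A_F+\Phi_V-\Phi_{V_2+V_4}\big),\qquad F:=G-G_0-G_2-G_4 .
\end{equation}
These points determine $R_E^*$, because $R_E$ is continuous along coordinatewise decreasing sequences. Since $G$ is even, $F$ has rank at least $6$, and $F\in L^{5/2}(\gamma)$. Proposition \ref{p:max} gives $\E A_F^*\leq C$ and $\E\Phi_{V_2+V_4}^*\leq C$. Also $|\Phi_V|\leq2$, because $|V|\leq\frac12$. This proves the second bound in \eqref{e:sup}.

Next, let $Y_E:=c_EA_{G_4}$. Then $X_E-Y_E=X_E[2]+c_E\Phi_{V_4}+R_E$, so $\E(X_E-Y_E)^*\leq Cc_E$. Proposition \ref{p:max}(ii) with $p=4$ gives $\E(Y_E-Y_E^K)^*\leq C2^{-K/4}$. Now \eqref{e:modulus} follows from
$$
(X_E-X_E^K)^*\leq2(X_E-Y_E)^*+(Y_E-Y_E^K)^*.
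$$

For fixed $K$, the field $X_E^K$ is a continuous function of finitely many values of $X_E$. By Theorem \ref{t:known}, it converges weakly to $\W^K$ in $\mathbf D_2$. Moreover $\W^K\to\W$ uniformly, almost surely, as $K\to\infty$. In view of \eqref{e:modulus}, the approximation theorem \cite[Theorem 3.2]{Bi99} shows that $X_E$ converges weakly to $\W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:approx}]
Part (a) follows from Theorem \ref{t:fclt}, since $(R_E^K)^*\leq R_E^*$ and the right side of \eqref{e:modulus} tends to zero.

For (b), \eqref{e:proj} gives $R_E(\,\cdot\,;N)=c_E(A_F+\Phi_P)$, where now $F=\sum_{q=3}^NG_{2q}$ and $P=\sum_{q=3}^NV_{2q}$. We have $\norm P_2\leq\frac12$ and, by hypercontractivity, $\norm F_p\leq(p-1)^N\norm G_2$. Proposition \ref{p:max} shows that, for every $p>2$,
$$
\E R_E(\,\cdot\,;N)^*\leq C_p\,c_E\,\big((p-1)^N+C^{2N}k^{-1/24}\big).
$$
Let $N\leq a\log\log E$ for large $E$, and choose $p>2$ with $a\log(p-1)<1/2$. Then the right side tends to zero. Finally, $X_E-X_E(\,\cdot\,;N)=R_E-R_E(\,\cdot\,;N)$ tends to zero uniformly in probability, so $X_E(\,\cdot\,;N)$ has the same weak limit as $X_E$.
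\end{proof}

\begin{Rem}
Meyer's inequalities are needed only to go beyond the results of \cite{NPV23}. For $p=2$ the operator $\Rz$ is an isometry, and Lemma \ref{l:moment} is Arcones' variance bound \cite{Ar94}. For polynomial $F$, hypercontractivity upgrades this case of \eqref{e:area} to $L^p$, which covers $Y_E$ and the truncated fields. For the remaining term $A_F$ in \eqref{e:rem}, use \eqref{e:dyadic} below with $p=2$, $\theta=1/2$ and $j,l\leq K$. This gives $\E(R_E^K)^*\leq CK^2(\log E)^{-1/2}$, which already tends to zero for $K=o((\log E)^{1/4})$.
\end{Rem}

\appendix
\section{Proof of Lemma \ref{l:chain}}\label{a:chain}

For $j,l\geq0$, let $Y_{jl}$ be the maximum of $|Y(Q)|$ over the $2^{j+l}$ dyadic rectangles of size $2^{-j}\times2^{-l}$. Bounding the maximum of the $p$th powers by their sum, we get
\begin{equation}\label{e:dyadic}
\norm{Y_{jl}}_p\leq2^{(j+l)/p}\,M\,2^{-\theta(j+l)}=M2^{-\delta(j+l)} .
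\end{equation}
The binary expansions of $t_1$ and $t_2$ write $Y^K(\bt)$ as a sum of increments over dyadic rectangles, with at most one rectangle of each size $2^{-j}\times2^{-l}$, $j,l\leq K$. Increasing $K$ only adds terms to this sum, and $Y^K(\bt)\to Y(\bt)$ by continuity. Hence
$$
Y^*\leq\sum_{j,l\geq0}Y_{jl},\qquad(Y-Y^K)^*\leq\sum_{\max(j,l)>K}Y_{jl}.
$$
Both claims follow by summing \eqref{e:dyadic}. \qed

\end{document}
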